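# Poisson-like tail of the critical level spacing distribution in two dimensions: a proof for spin-orbit systems with weak inverse-square hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We take the Ando model in its insulating regime, with a Lorentzian component of arbitrary width in the site energies, and add a weak random spin-orbit hopping that decays as $r^{-2}$. For this two-dimensional system we prove the hybrid form expected of critical level statistics. The fraction of spacings below $s$ is of order $s^5$, and the fraction above $s$ lies between two exponentials in $s$. The constants do not depend on the system size, and no logarithms are lost. In particular, every tail $\exp(-As^\alpha)$ with $\alpha\ne1$ is excluded.

---

At an Anderson transition the spacing distribution $P(s)$ is believed to combine the level repulsion of a metal with the exponential tail of an insulator [1,2]. A competing analytical prediction is the tail $\exp(-As^{1+1/d\nu})$, where $d$ is the dimension and $\nu$ the correlation length exponent [3]. Exponential tails have been derived for solvable matrix ensembles [4]. For disordered lattice Hamiltonians in two or more dimensions, the evidence has been numerical or heuristic.

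In two dimensions, Schweitzer and Zharekeshev [5] diagonalized the Ando model [6] at its transition. They found a size-independent $P(s)$, proportional to $s^4$ at small $s$ and to $e^{-\kappa s}$, with $\kappa\approx4$, for $1.5<s\lesssim4$. Related simulations are reported in [7]. A second route to criticality is hopping that decays as $r^{-d}$ [8]. In the plane it has been studied numerically [9,10] and perturbatively [11]. For real hopping, Cuevas [10] fitted tails $\exp(-As^\alpha)$ with $\alpha>1$ even when the hopping is weak. The rigorous results known to us concern localization and Poisson statistics, or delocalization [12–14]. They do not determine a critical tail.

Here we prove both the quartic repulsion and the exponential tail for a two-dimensional spin-orbit system that is critical by this second route. The main difficulty is to show that a gap of $s$ mean spacings has probability at least $e^{-Cs}$. The sample cannot simply be cut into $s$ independent pieces, because every cut crosses a diverging number of bonds. We show instead that the model with hopping truncated at range $\ell$ is localized on the scale $\ell$. The remaining hopping then opens the gap at a bounded cost per $\ell\times\ell$ cell. The nearest-neighbor transition simulated in [5] is not covered.

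We use the integrated distribution $I(s)=\int_s^\infty P(s')\,ds'$. In a symplectic metal, $1-I(s)\propto s^5$ at small $s$ and $-\ln I(s)\propto s^2$ at large $s$. In an insulator, $I(s)=e^{-s}$.

The Hamiltonian acts on spinors on an $L\times L$ torus with $N=L^2$ sites and maximum distance $|x-y|$:
$$H=T+u+v+X. \tag{1}$$
Here $T$ is Ando's nearest-neighbor hopping, of amplitude $V$. The site energies $u_x$ are uniform on $[-W/2,W/2]$. The $v_x$ are Lorentzian with any positive half-width, which we take as the unit of energy.

A *Gaussian matrix with profile* $\sigma$ is self-adjoint, with entries $\sigma_{xy}\xi_{xy}$. For $x\neq y$, $\xi_{xy}$ is a real quaternion with four standard normal components, and $\xi_{xx}$ is real normal with variance 2. The matrix $X$ has the profile
$$\sigma_{xy}=g\,(1+|x-y|)^{-2}. \tag{2}$$
All variables are independent apart from self-adjointness. A Kramers pair counts as one level.

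Fix a compact energy interval $J$ of positive length inside a bounded open interval $\tilde J$. We assume that the model with $g=0$ is an insulator there, in the usual fractional moment sense. That is, its restriction $H_F$ to any finite $F\subset\mathbb Z^2$ satisfies
$$\mathbb E\,\|(H_F-z)^{-1}_{xy}\|^{1/2}\le Ce^{-|x-y|/\xi},\qquad \operatorname{Re}z\in\tilde J,\ \operatorname{Im}z\neq0. \tag{3}$$
This holds at all energies when $W/V$ is large [12].

Let $\Delta$ be $|J|$ divided by the mean number of levels in $J$. Let $I_L(s)$ be the mean number of levels in $J$ that are followed by a spacing larger than $s\Delta$, divided by the mean number of levels in $J$.

**Theorem.** *Assume (3). There is $g_0>0$ such that for every $0<g\le g_0$ and all sufficiently large $L$,*
$$c\,s^5\le 1-I_L(s)\le C\,s^5\qquad (1/N\le s\le1), \tag{4}$$
$$c\,e^{-\kappa_+s}\le I_L(s)\le C\,e^{-\kappa_-s}\qquad(0\le s\le cN). \tag{5}$$
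*The constants $c,C,\kappa_\pm$ are positive and independent of $L$ and $s$.*

Below, constants may change from line to line. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the Schatten norms, and $O_{AA'}$ for the block of $O$ between two sets of sites.

We begin with two consequences of averaging over one site. Let $n$ count the levels in $[E,E+\eta]$, let $\Pi$ be the corresponding projection, and put $\mu_x=\frac12\operatorname{tr}\Pi_{xx}$, so that $n=\sum_x\mu_x$. By time reversal, $(H-z)^{-1}_{xx}$ is a scalar $(v_x-\varphi(z))^{-1}$, with $\varphi$ independent of $v_x$. Hence $\int\mu_x\,dv_x=\eta$.

Resampling $v_x$ changes $n$ by at most one. As in Combes, Germinet and Klein [13], this gives $\mathbb E\,nf(n)\le(N\eta/\pi)\,\mathbb Ef(n+1)$ for increasing $f\ge0$. Therefore
$$\mathbb E\,n(n-1)\cdots(n-k+1)\le(N\eta/\pi)^k. \tag{6}$$

The second consequence concerns the gap probability $q(E,\eta)=\mathbb P(n=0)$. For bounded $E$, $\eta\le1$ and small $g$,
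$$q(E,\eta)\le2e^{-cN\eta}. \tag{7}$$

To prove this, split $X=\sum_\rho X_\rho$ according to $\rho\le1+|x-y|<2\rho$, with $\rho$ dyadic. Tile the torus by rectangles $Q$ with sides of order $\rho$. The Cauchy–Schwarz inequality gives
$$X^2\le w:=C\sum_{\rho,Q}\rho\,\|X_\rho1_Q\|^2\,1_Q .$$
Since $\mathbb E\|X_\rho1_Q\|^2\le Cg^2\rho^{-2}$, we have $\mathbb Ew_x\le Cg^2$. Also, $(\sum_xw_x)^{1/2}$ is a $Cg$-Lipschitz function of the normal variables. By Gaussian concentration, $\sum_xw_x\le N/16$ except with probability $e^{-cN}$.

Fix such an $X$, and put $f(t)=\mathbb E(t^n\mid X)$ for $\frac12\le t\le1$. By resampling, $\mathbb E[(1+v_x^2)\mu_xt^n\mid X]$ lies within a factor 2 of $\eta f(t)/\pi$. The eigenvalue equation gives
$$\sum_x(1+v_x^2)\mu_x\le Cn+2\sum_xw_x\mu_x .$$
Multiplying by $t^n$ and averaging, we obtain $N\eta f/2\pi\le Cf'+N\eta f/4\pi$. Thus $f(1/2)\le e^{-cN\eta}$, which proves (7). By (6) and (7), every fixed interval holds of order $N$ levels on average, and $\Delta\asymp1/N$.

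We turn to small spacings. The profile (2) is at least $g/N$. We may therefore write $NH/g=H'+X'$, where $X'$ is independent of $H'$ and has constant profile 1. Let $\lambda_1<\dots<\lambda_N$ be the levels of this matrix, and put $r_j=\lambda_{j+1}-\lambda_j$ and $J'=NJ/g$. Given $H'$, the levels have a density proportional to
$$\prod_{i<k}(\lambda_k-\lambda_i)^4\;e^{-\sum_i\lambda_i^2/4}\;\Psi(\lambda). \tag{8}$$
The factor $\Psi$ is an average over eigenvectors of exponentials linear in $\lambda$, so it is convex and symmetric.

Put $\Omega_j=1+\sum_{|k|\ge6}(\lambda_{j+k}-\lambda_j)^{-2}$, and let $\sum'$ run over the $j$ with $\operatorname{dist}(\lambda_j,J')\le1$. Covering by intervals of length $2y$ and using (6), we find
$$\mathbb E\sum\nolimits'\mathbf 1(|\lambda_{j\pm k}-\lambda_j|\le y)\le CN\min\{1,(Cy/k)^k\}.$$
Hence $\mathbb E\sum'|\lambda_{j\pm k}-\lambda_j|^{-5}\le CNk^{-5}$ for $k\ge6$. Minkowski's inequality yields
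$$\mathbb E\sum\nolimits'\Omega_j^{5/2}\le CN. \tag{9}$$

For dyadic $d$, consider the event $\mathcal E$ that $\lambda_j\in J'$, $r_j\le\epsilon$ and $6d\le\Omega_j^{-1/2}<12d$. Suppose $d>\epsilon$. Take the maximal run of levels that contains $j,j+1$ and has all spacings below $d$. It lies within the indices $j-5,\dots,j+5$, so there are boundedly many possible runs.

Move the part of the run up to $j$ rigidly to the left and the rest rigidly to the right. Keep their total sum fixed, and let $r_j$ increase by $t\in[d/4,d/2]$. The factors in (8) change as follows.

- The factor $r_j^4$ is multiplied by at least $(d/4\epsilon)^4$. No other distance inside the run decreases.
- The new vector majorizes the old one, so $\Psi$ does not decrease.
- The displacements sum to zero, so the Gaussian changes by a bounded factor.
- For the same reason, the factors linking the run to the other levels have logarithmic derivative at most $Cd(\Omega_j+d^{-2})\le C/d$ in modulus.

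Integrate over $\mathcal E$ and $t$. A given image point is reached from a set of $t$ of length at most $\epsilon$, and it still has $\Omega_j\asymp d^{-2}$. Therefore
$$\mathbb P(\mathcal E)\le C(\epsilon/d)^5\,\mathbb P\big(\operatorname{dist}(\lambda_j,J')\le1,\ \Omega_j\asymp d^{-2}\big).$$
For $d\le\epsilon$ this bound is trivial. Summing over $d$ and $j$ and using (9) proves the upper bound in (4).

For the lower bound, switch on $X'$ as a Brownian motion over unit time [15]. Then $dr_j=2\,dB+8\,dt/r_j$ plus a nonpositive drift, so $r_j/2$ is dominated by a five-dimensional Bessel process. A spacing that starts below $C_1$ thus ends below $\epsilon\le C_1$ with probability at least $c\epsilon^5$.

Except with probability $e^{-cN}$, the final displacement of every level is at most $C\sqrt N$. It follows that $H'$ has on average at least $cN$ levels in the middle third of $J'$. At most $1+|J'|/C_1$ of them are followed by a spacing above $C_1$. For large $C_1$, the mean number of $j$ with $\lambda_j\in J'$ and $r_j\le\epsilon$ is therefore at least $cN\epsilon^5-Ne^{-cN}$. This completes (4).

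We now come to large spacings, where the essential estimate is
$$q(E,\eta)\ge e^{-CN\eta},\qquad E\in J,\quad 1/N\le\eta\le c. \tag{10}$$
Put $\ell=\lfloor\eta^{-1/2}\rfloor$. Split $X=X_{\rm s}+X_{\rm l}$ into independent Gaussian matrices, where $X_{\rm l}$ has the profile $g\min\{\ell^{-2},(1+|x-y|)^{-2}\}$. Then $H_0=H-X_{\rm l}$ has hopping range at most $\ell$.

Divide the torus into a grid of $M\le N/\ell^2$ cells $B$ with sides between $\ell$ and $2\ell$. Let $\langle B-B'\rangle$ be one plus the distance between two cells in this grid.

**Lemma 1.** *Let $G(z)=(H_0-z)^{-1}$. For $g\le g_0$, large $\ell$, every $k$, and $\langle B-B'\rangle$ above a fixed constant,*
$$\mathbb E\,\|\ell^{-2}G(z)_{BB'}\|_2^{1/2}\le C_k\langle B-B'\rangle^{-k}, \tag{11}$$
*uniformly in $\ell$, $L$ and nonreal $z$ with $\operatorname{Re}z\in\tilde J$.*

*Proof.* The argument is a finite-volume fractional moment criterion in the spirit of [16]. We formulate it for transmission amplitudes, so that no factor of the boundary length appears. We may take $\operatorname{Im}z>0$. Put
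$$h=H_0-v,\qquad R=(h-z-i)^{-1},\qquad S=1+2iR,\qquad \omega_x=\frac{v_x-i}{v_x+i}.$$
Then $\|R\|\le1$, $\|S\|<1$, and the $\omega_x$ are independent uniform phases. Direct algebra gives
$$G=(v+i)^{-1}+2i(v+i)^{-1}(\omega-S)^{-1}(v+i)^{-1}. \tag{12}$$

*Closing* a set $F$ with complement $O$ means passing to
$$S^F=S_{OO}+S_{OF}\,\mathcal G\,S_{FO},\qquad \mathcal G=(\omega_F-S_{FF})^{-1}.$$
This is again a strict contraction, and closings can be performed in any order. It is the scattering matrix of the system in which $v_x$ is replaced by the absorbing value $-i$ on $O$, as in Lloyd's model [17].

Fix $h$. For matrices $U,U'$ that do not depend on $\omega_F$, we have
$$\mathbb E\|S_{OF}\mathcal GU\|_2^2\le\|U\|_2^2,\qquad \mathbb E\|U\mathcal GS_{FO}\|_2^2\le\|U\|_2^2, \tag{13}$$
$$\mathbb E\|U\mathcal GU'\|_2^{1/2}\le C(\|U\|_2\|U'\|_2)^{1/2}. \tag{14}$$

For (13), expand $\mathcal G$ in a geometric series. Its terms are orthogonal under a common rotation of the phases. With $U_k=(S_{FF}\omega^{-1})^kU$, the $k$th term contributes at most $\|U_k\|_2^2-\|U_{k+1}\|_2^2$. The second inequality is the adjoint statement.

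Inequality (14) is the circle version of the weak-$L^1$ bound of [18]. Normalize $\|U\|_2=\|U'\|_2=1$, and let $\mathcal U$ be the block row $(U^*,\omega^{-1}U')$. The analytic function $\mathcal U^*(1-\zeta\omega^{-1}S_{FF})^{-1}\mathcal U$ has nonnegative real part, with mean trace 2 on $|\zeta|=1$. Its imaginary part is the conjugate function. Conjugation is of weak type $(1,1)$ for functions with values in a Hilbert space, and (14) follows.

For disjoint $A,A'$ and $F\subset A\cup A'$, close $F\cap A$ first and then $F\cap A'$. Since $\mathbb E\mathcal G=0$, (13) gives
$$\mathbb E\|S^F_{A\setminus F,\,A'\setminus F}\|_2^2\le\|S_{AA'}\|_2^2. \tag{15}$$

Let $\Lambda_r(x)$ be the square of radius $r$ about $x$, and define
$$\tau(x,r)=\mathbb E_\omega\big\|S^{\Lambda_{2r}\setminus\Lambda_r}_{\Lambda_r,\,\Lambda_{2r}^c}\big\|_2^{1/2}.$$
For any closed set $F$, and any $A\subset\Lambda_r(x)$ and $A'\subset\Lambda_{2r}(x)^c$ disjoint from $F$,
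$$\mathbb E_\omega\|S^F_{AA'}\|_2^{1/2}\le\tau(x,r). \tag{16}$$
Indeed, (15) and Jensen's inequality remove the closings outside the annulus. Closing the rest of the annulus can only increase the mean, because $\|\cdot\|_2^{1/2}$ is subharmonic in each $\omega_y^{-1}$ and an open site corresponds to $\omega_y^{-1}=0$.

To estimate $\tau(x,8r)$, take $A=\Lambda_{8r}$ and $A'=\Lambda_{16r}^c$. Divide the annulus between them into $F_1,F_2,F_3$, from the inside out, at the radii $12r$ and $14r$. Put
$$e=\|S_{A\cup F_1,\,F_3\cup A'}\|_2,\qquad \tilde S=S^{F_1\cup F_3}.$$
The matrices $U_1=S^{F_1}_{AF_2}$ and $U_2=S^{F_3}_{F_2A'}$ are independent. By (13) and (15), each of
$$\tilde S_{AA'},\qquad D_1=\tilde S_{AF_2}-U_1,\qquad D_2=\tilde S_{F_2A'}-U_2$$
has mean squared Hilbert–Schmidt norm at most $e^2$. Closing $F_2$ in $\tilde S$ gives the transmission block
$$\tilde S_{AA'}+U_1\mathcal GU_2+D_1\mathcal G\tilde S_{F_2A'}+\tilde S_{AF_2}\mathcal GD_2-D_1\mathcal GD_2 .$$
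Apply (14) to the second and last terms, and (13) to the third and fourth. Cover $A$ and $F_2$ by boundedly many squares of radius $r$, with centers $y\in A$ and $y'\in F_2$. Then (16) yields
$$\tau(x,8r)\le C(e^{1/2}+e)+C\sum_{y,y'}\tau(y,r)\,\tau(y',r). \tag{17}$$
The squares $\Lambda_{2r}(y)$ and $\Lambda_{2r}(y')$ are disjoint and lie in $\Lambda_{16r}(x)$.

Next we bound $e$. Let $\chi$ equal 1 on $\Lambda_{12r}$, vanish outside $\Lambda_{14r}$, and have slope at most $1/r$. Write $\partial O=[\chi,O]$. For $k\ge2$, the Leibniz rule and Hölder's inequality give
$$e\le2\|\partial^kR\|_2\le e_k:=C_k\sum_{j_1+\dots+j_p=k}\ \prod_i\|\partial^{j_i}h\|_{2k/j_i},\qquad j_i\ge1 .$$
The variable $e_k$ involves only bonds with an end in $\Lambda_{16r}(x)$.

In $\partial^jh$, the Gaussian bonds of dyadic length $\rho\le r$ form $O(r^2/\rho^2)$ blocks, boundedly many in each block row and column. Each block has Hilbert–Schmidt norm of order $g(\rho/r)^j$ in every moment. These bonds therefore contribute at most $Cg(\rho/r)^{j(1-1/k)}$ to $\|\partial^jh\|_{2k/j}$. Bonds of length $\rho>r$ contribute at most $Cgr/\rho$, and $T$ contributes at most $Cr^{-j(1-1/k)}$. Summing over $\rho\le\ell$, we obtain in every moment
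$$e_2\lesssim g+1/r,\qquad e_k\lesssim(\ell/r)^{k-1}\quad(r\ge\ell). \tag{18}$$

The iteration starts at a fixed radius $r_0$. For $A=\Lambda_{r_0}$ and $F=\Lambda_{2r_0}\setminus A$, we have $S^F=1+2i(h_{\rm eff}-i)^{-1}$, where
$$h_{\rm eff}=h_{OO}-z-h_{OF}(H_{0,F}-z)^{-1}h_{FO},\qquad\operatorname{Im}h_{\rm eff}\le0 .$$
Consequently
$$\tau(x,r_0)\le\tau_0(x):=\mathbb E_\omega\min\big\{2\|[1_A,h_{\rm eff}]\|_2,\sqrt{2|A|}\big\}^{1/2}.$$
This variable involves only sites in $\Lambda_{2r_0}(x)$ and bonds with an end there. At $g=0$, (3) gives $\mathbb E\tau_0^2\le Cr_0^3e^{-r_0/\xi}$.

The Gaussian entries involved have Hilbert–Schmidt norm of order $gr_0$. By (6), applied on $F$, the norm $\|(H_{0,F}-z)^{-1}\|$ is bounded in probability uniformly in $z$. Hence $\mathbb E\tau_0^2$ tends to its value at $g=0$ as $g\to0$, uniformly in $z,\ell,L$. It can be made arbitrarily small by choosing first $r_0$ and then $g_0$.

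Now iterate (17) from $r_j=8^jr_0$ down to $r_0$, replacing $e$ by $\inf_ke_k$. The result is a sum of products whose factors belong to disjoint squares. Each independent variable in $h$ thus enters at most two factors. By Finner's inequality [19], the mean of such a product is at most the product of the $L^2$ norms of its factors. So $\mathbb E\tau(x,r_j)\le p_j$, where
$$p_{j+1}=Cp_j^2+\epsilon_j .$$
By (18), our choice of $r_0$ and $g_0$ makes $p_0$ and all $\epsilon_j$ so small that $Cp_j\le1/4$ for every $j$. For $r_j\ge\ell$, the $\epsilon_j$ decay faster than any power of $\ell/r_j$. Then $p_{j+1}\le p_j/4+\epsilon_j$ gives a power decay of $p_j$, and each substitution into the recursion doubles the power.

Finally, let $F$ be the complement of $B\cup B'$. Block inversion gives
$$[(\omega-S)^{-1}]_{BB'}=(\omega_B-S^{F\cup B'})^{-1}S^F_{BB'}(\omega_{B'}-S^F_{B'B'})^{-1}.$$
Apply (14) to $\omega_B$ and then to $\omega_{B'}$, using $\|1_B\|_2\le C\ell$. With (12), this gives $\mathbb E\|G_{BB'}\|_2^{1/2}\le C\ell\,\mathbb E\|S^F_{BB'}\|_2^{1/2}$. Inequality (16), with $r_j$ comparable to the distance between the cells, proves (11). ∎

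We next describe how the remaining hopping acts on the states of $H_0$. Put $\mathsf H=\ell^2(H_0-E)$ and $\mathsf X=\ell^2X_{\rm l}$. From now on $\sigma$ denotes the profile of $\mathsf X$, which is of order $g\langle B-B'\rangle^{-2}$. Write $\mathsf X=\sum_{k\ge0}\mathsf X_k$, where $\mathsf X_k$ keeps the blocks with $2^k\le\langle B-B'\rangle<2^{k+1}$ and has the profile $\sigma_k$.

Let $m_*$ be the largest integer with $E\pm2^{m_*}\ell^{-2}\in\tilde J$, so that $2^{m_*}\asymp\ell^2$. For $0\le m\le m_*$, let $\Pi_m^\pm$ project onto the energy shell $2^{m-1}<\pm\mathsf H\le2^m$. The lower limit is replaced by 0 for $m=0$, and the upper limit by $\infty$ for $m=m_*$. For $m\ge1$ put $\Gamma_m^\pm=\mathsf H^{-1}\Pi_m^\pm$. Omitting the sign means summing over it.

With $\bar m=\lfloor m/100\rfloor$, define a self-energy and the fluctuation around it:
$$\Sigma_{k,m}(x)=2\sum_y\sigma_{k,xy}^2\operatorname{tr}(\Gamma_m)_{yy},$$
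$$\Theta_m=\Pi_{\le\bar m}\Big(\mathsf X_{\le\bar m}\Gamma_m\mathsf X_{\le\bar m}-\sum_{k\le\bar m}\Sigma_{k,m}\Big)\Pi_{\le\bar m}.$$

For a random variable with shell label $m$, write $U\prec a$ if $(\mathbb E|U|^p)^{1/p}\le C_{p,\epsilon}2^{\epsilon m}a$ for all $p\ge1$ and $\epsilon>0$, uniformly in everything else. Group the cells into a grid of rectangles $Q$ whose sides have between $2^k$ and $2^{k+1}$ cells. We say that $O$ has *size $a$ at scale $k$* if $\|O_{QQ'}\|\prec a\langle Q-Q'\rangle^{-10}$.

**Lemma 2.**

*(a) Each $\Phi_m\in\{\Pi_m^\pm,2^m\Gamma_m^\pm\}$ has size 1 at scale 0, and $\|(\Phi_m)_{BB'}\|_2\prec2^{m/2}\langle B-B'\rangle^{-10}$.*

*(b) For $m'\le m$, $\Pi_m\mathsf X_k\Pi_{m'}$ has size $2^{m/2-k}$ at scale $k$.*

*(c) For $m\ge1$, $\Sigma_{k,\ge m}=\sum_{m'\ge m}\Sigma_{k,m'}$ has size $2^{-k}$ at scale $k$.*

*(d) For $m\ge1$, $\Theta_m$ has size $2^{-m/4}$ at scale $\bar m$.*

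*Proof.* Let $0\le w\le1$ be supported on one cell, and put $f=\operatorname{tr}w(\mathsf H-it)^{-1}$ with $t\ge1$. Changing one $v_x$ changes $U=t\operatorname{Im}f$ by at most 4, since the resolvent changes by a matrix of rank two. The mean over $v_x$ of the $x$th term of $U$ is at most $2t\ell^{-2}$. Resampling gives $\mathbb EU^{p+1}\le Ct\,\mathbb E(U+4)^p$, so all moments of $\operatorname{Im}f$ are bounded.

Under $\omega^{-1}\to\zeta\omega^{-1}$, the function $f$ is bounded and analytic for $|\zeta|<1$, and it is $O(1)$ at $\zeta=0$. The M. Riesz theorem then bounds all moments of $f$. We also have
$$\big|\lambda^{-1}\mathbf 1(|\lambda|>t)-\operatorname{Re}(\lambda-it)^{-1}\big|\le\operatorname{Im}(\lambda-it)^{-1}.$$
Hence the following two quantities have uniformly bounded moments of every order:
$$t^{-1}\operatorname{tr}w\,\mathbf 1(|\mathsf H|\le t),\qquad\operatorname{tr}w\,\mathsf H^{-1}\mathbf 1(|\mathsf H|>t). \tag{19}$$

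(a) For $m<m_*$, write $\Phi_m$ as a resolvent integral around a rectangle of height 2, as in [20]. For distant cells, (11) gives
$$\mathbb E\|(\mathsf H-z)^{-1}_{BB'}\|\le C_j|\operatorname{Im}z|^{-1/2}\langle B-B'\rangle^{-j}.$$
For $m=m_*$ use a full vertical line. On it we also have $\|(\mathsf H-z)^{-1}_{BB'}\|\le\|[\mathsf H,1_B]\|\,|\operatorname{Im}z|^{-2}$. Together with (11) and the Cauchy–Schwarz inequality, this bounds the mean by $C_j\ell^C|\operatorname{Im}z|^{-3/2}\langle B-B'\rangle^{-j}$.

In both cases $\mathbb E\|(\Phi_m)_{BB'}\|\le C_j2^{Cm}\langle B-B'\rangle^{-j}$, with $C$ independent of $j$. Since $\|\Phi_m\|\le2$, taking high moments gives $\|(\Phi_m)_{BB'}\|\prec\langle B-B'\rangle^{-j}$ for every $j$. The Hilbert–Schmidt bound follows from $\|\cdot\|_2^2\le\|\cdot\|\,\|\cdot\|_1$ and $\operatorname{tr}1_B\Pi_m\prec2^m$. This trace bound is (19) for $m<m_*$ and is trivial for $m=m_*$.

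Summing over cells, and using $\|\Phi_m\|\le2$ for equal or adjacent rectangles, we also get at scale $k$
$$\|(\Phi_m)_{QQ'}\|\prec\langle Q-Q'\rangle^{-j},\qquad\|(\Phi_m)_{QQ'}\|_2\prec2^{k+m/2}\langle Q-Q'\rangle^{-j}. \tag{20}$$

(b) For fixed $U,U'$, Gaussian comparison, Chevet's inequality and concentration [21] bound every $L^p$ norm of $\|U\mathsf X_kU'\|$ by
$$C_p4^{-k}\big(\|U\|\,\|U'\|_2+\|U\|_2\|U'\|\big).$$
Condition on $\mathsf H$, take $U=(\Pi_m)_{QQ_1}$ and $U'=(\Pi_{m'})_{Q_2Q'}$, and use (20). Then sum over $Q_1,Q_2$, which are at bounded distance from each other.

(c) The sum over $y$ meets $O(4^k)$ cells, with weights $O(16^{-k})$. By (19), its $L^p$ norms are $O(4^{-k})$. For $x,x'$ in one cell, the difference of the two values has $L^p$ norms $O(4^{-k}|x-x'|/\ell)$. Kolmogorov's criterion bounds the maximum over a cell. The maximum over the cells in $Q$ costs a further factor of at most $C2^k$.

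(d) The quaternion Wick rule gives
$$\mathbb E_{\mathsf X}(\mathsf X_k\Gamma_m\mathsf X_k)_{xy}=\delta_{xy}\Sigma_{k,m}(x)-2\sigma_{k,xy}^2(\Gamma_m)_{xy}.$$
By (20), the last term contributes size $2^{\bar m-m/2}$ to $\Theta_m$.

For a unit vector $\phi$, the Gaussian vector $\mathsf X_{\le\bar m}\phi$ has bounded covariance. Hence the centered part of $U\mathsf X_{\le\bar m}\Gamma\mathsf X_{\le\bar m}U'$ has Hilbert–Schmidt norm at most $C\|U\|_2\|\Gamma\|_2\|U'\|_2$ in $L^2$. The same holds in every $L^p$, since it is a Gaussian polynomial of degree two. Inserting blocks and using (20) gives size $2^{4\bar m-m/2}\le2^{-m/4}$. ∎

In a large sample these bounds are exceeded in rare places. We absorb all such places into one slowly varying weight. Fix $\delta=10^{-4}$. Let $\Xi_B$ be the supremum of
$$2^{-\delta(m+k)}a^{-1}\langle Q-Q'\rangle^5\|O_{QQ'}\|$$
over all operators $O$ of Lemma 2, with their sizes $a$ and scales $k$, over $Q\supset B$, and over $Q'$. The Hilbert–Schmidt norms in (a) are included in the same way. Bounding a power of the supremum by a sum of powers shows that all moments of $\Xi_B$ are bounded.

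Define a multiplication operator $K$, constant on cells, by
$$K_B=\Big\lceil K_0+\max_{B'}\Xi_{B'}^{1/\delta}\langle B-B'\rangle^{-\delta}\Big\rceil, \tag{21}$$
where the constant $K_0\geq4$ is fixed in Lemma 3. All moments of $K_B$ are bounded, and $K_B\le2\langle B-B'\rangle^\delta K_{B'}$. The Schur test now gives, for every realization and every $O$ of Lemma 2,
$$\|K^bOK^{-b-\delta}\|\le Ca\,2^{4\delta(m+k)},\qquad|b|\le1, \tag{22}$$
with an absolute constant $C$.

We push the low shells away from zero by the local amount $K$:
$$Z=\sum_{m,\pm}\pm\,\Pi_m^\pm\,K\,\mathbf 1(K\ge2^m)\,\Pi_m^\pm. \tag{23}$$

**Lemma 3.** *If $K_0$ is a sufficiently large absolute constant, then $\mathsf H+Z+\mathsf X$ has no spectrum in $[-1,1]$. Moreover,*
$$\|Z\|_\sigma^2:=\sum_{x,y}\frac{\|Z_{xy}\|_2^2}{4\sigma_{xy}^2}\le C\sum_BK_B^4. \tag{24}$$

*Proof.* The operator $\mathsf A=\mathsf H+Z$ commutes with all $\Pi_m^\pm$. On their ranges,
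$$|\mathsf A|=\pm\mathsf A\ge\tfrac14\Pi_m^\pm(2^m+K)\Pi_m^\pm .$$
Operator concavity and monotonicity of powers give
$$\|K^b\Pi_m\phi\|\le C(K_0+2^m)^{b-b'}\,\big\||\mathsf A|^{b'}\phi\big\|,\qquad0\le b\le\tfrac12,\quad b\le b'\le1. \tag{25}$$
Put $\alpha=\frac12-10\delta$ and $\|\phi\|_*=\||\mathsf A|^\alpha\phi\|$. Let $o(1)$ denote deterministic quantities that vanish as $K_0\to\infty$. Summing (25) over $m$ gives
$$\|K^{1/3}\phi\|\le o(1)\|\phi\|_*. \tag{26}$$
Call $O$ *negligible* if $|\langle\phi',O\phi\rangle|\le o(1)\|\phi'\|_*\|\phi\|_*$ for all $\phi,\phi'$.

A direct estimate of the coupling between low and high shells would diverge logarithmically with $\ell$. We remove this coupling by a transformation of Schrieffer–Wolff type [22]. Set
$$X^{(m)}=\Pi_m\mathsf X_{\le\bar m}\Pi_{\le\bar m},\qquad X_>=\sum_{m\ge1}X^{(m)},\qquad Y=\mathsf A^{-1}X_> .$$
By (22),
$$\|K^bX^{(m)}K^{-b-\delta}\|\le C2^{(1/2+5\delta)m}. \tag{27}$$
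Together with (25), this gives
$$\big\||\mathsf A|^\alpha Y\big\|\le C\sum_m(K_0+2^m)^{-1/2-9\delta}\,2^{(1/2+5\delta)m}=o(1). \tag{28}$$
For $|\lambda|\le1$ we have the identity
$$\mathsf A+\mathsf X-\lambda=(1+Y)^*\mathsf A(1+Y)+\mathcal R,$$
$$\mathcal R=(\mathsf X-X_>-X_>^*)-X_>^*\mathsf A^{-1}X_>-\lambda. \tag{29}$$
We claim that $\mathcal R$ is negligible. For the term $\lambda$ this follows from (26).

The first bracket consists of terms $\Pi_m\mathsf X_k\Pi_{m'}$ with $m'\le m\le100\max(m',k)$, and their adjoints. By (22) and (25), the form norm of such a term with respect to $\|\cdot\|_*$ is at most
$$C2^{(1/2+4\delta)m-k/2}(K_0+2^m)^{\delta-\alpha}2^{-\alpha m'}\le C2^{15\delta m-k/2-\alpha m'}.$$
The right side is summable over these indices. The bracket is therefore negligible by dominated convergence.

For the quadratic term, put $m_0=\max\{1,100j,100j',100k\}$ and $D_m^\pm=(|\mathsf H|^{-1}-|\mathsf A|^{-1})\Pi_m^\pm$. Then
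$$X_>^*\mathsf A^{-1}X_>=\sum_{m\ge1}\Theta_m+\sum_{j,j',k}\Pi_j\Sigma_{k,\ge m_0}\Pi_{j'}-\sum_{m\ge1}X^{(m)*}(D_m^+-D_m^-)X^{(m)}.$$
The first sum is negligible by (26), since $\|K^{-\delta}\Theta_m\|\le C2^{-m/5}$. The second is negligible by (25), since $\|K^{-\delta}\Sigma_{k,\ge m_0}\|\le C2^{-k/2+(j+j')/10}$.

For the third sum, we have $0\le D_m^\pm\le2^{1-m}$ and, by (22),
$$D_m^\pm\le\Gamma_m^\pm K\Gamma_m^\pm\le C2^{(-2+8\delta)m}K^{1+2\delta}.$$
Monotonicity of the square root gives $D_m^\pm\le C2^{(-3/2+4\delta)m}K^{1/2+\delta}$. By (27), the $m$th term is bounded as a form by $C2^{-m/3}\|K^{1/3}\phi'\|\,\|K^{1/3}\phi\|$. With (26), this proves the claim.

Suppose that $(\mathsf A+\mathsf X-\lambda)\phi=0$. By (28), $1+Y$ is invertible, and its inverse has norm at most 2 with respect to $\|\cdot\|_*$. Put $\psi=(1+Y)\phi$, and choose $\phi'$ with $(1+Y)\phi'=\operatorname{sgn}(\mathsf A)\psi$. Then
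$$\|\psi\|_*^2\le\langle\psi,|\mathsf A|\psi\rangle=|\langle\phi',\mathcal R\phi\rangle|\le o(1)\|\psi\|_*^2 .$$
For large $K_0$ this forces $\phi=0$.

To prove (24), insert an intermediate cell $B_1$ in (23). Use the operator norm for one projection and the Hilbert–Schmidt norm for the other. Only shells with $2^m\le K_{B_1}$ contribute, so
$$\|Z_{BB'}\|_2\le C\sum_{B_1}K_{B_1}^2\langle B-B_1\rangle^{-5}\langle B_1-B'\rangle^{-5}\le CK_B^2\langle B-B'\rangle^{-4}.$$
Since $\sigma_{xy}\ge cg\langle B-B'\rangle^{-2}$, (24) follows. ∎

We can now prove (10). With probability at least $1/2$, $\sum_BK_B^4\le C_1M$. At most $2^{C_1M}$ positive integer functions on the cells satisfy this inequality. One of them, a deterministic $K^*$, therefore equals $K$ with probability at least $2^{-C_1M-1}$.

Let $Z^*$ be the matrix (23) built from $K^*$. It is self-adjoint and time-reversal invariant, and it depends on $\mathsf H$ but not on $\mathsf X$. Shifting $\mathsf X$ by $Z^*$ multiplies its Gaussian law by a density whose mean square is $\exp\|Z^*\|_\sigma^2$. Call a matrix gapped if it has no spectrum in $[-1,1]$. Lemma 3 and the Cauchy–Schwarz inequality give
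$$2^{-C_1M-1}\le\mathbb P\big(\|Z^*\|_\sigma^2\le C_2M,\ \mathsf H+Z^*+\mathsf X\text{ gapped}\big)\le e^{C_2M/2}\,\mathbb P(\mathsf H+\mathsf X\text{ gapped})^{1/2}.$$
Since $\mathsf H+\mathsf X=\ell^2(H-E)$, $\ell^{-2}\ge\eta$ and $M\le4N\eta$, this is (10).

It remains to pass from gaps to $I_L(s)$. Let $\mathcal N(\eta)$ be the mean number of levels in $J$ followed by a spacing larger than $\eta$, with $1/N\le\eta\le c$. Each spacing larger than $2\eta$ supplies an interval of length $\eta$ of energies $E$ for which $[E,E+\eta]$ is empty. By (7),
$$\eta\,\mathcal N(2\eta)\le Ce^{-cN\eta}.$$

Conversely, let $E$ lie in the middle third of $J$, and let $b$ be a large constant. By (7) and (10), with probability at least $\frac12e^{-CN\eta}$ the interval $[E,E+\eta]$ is empty while $[E-b\eta,E]$ and $[E,E+b\eta]$ are not. Then $E$ lies in a spacing that starts in $J$ and has length between $\eta$ and $2b\eta$. Integrating over $E$ gives
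$$2b\eta\,\mathcal N(\eta)\ge\tfrac16|J|\,e^{-CN\eta}.$$
Since $\Delta\asymp1/N$ and $I_L$ is decreasing, these two bounds give (5). The theorem is proved.

To summarize, an arbitrarily weak inverse-square spin-orbit hopping turns the Ando insulator with a Lorentzian disorder component into a system with critical level statistics. Every limit point of the spacing distribution as $L\to\infty$ has $1-I(s)\asymp s^5$ at small $s$ and $-\ln I(s)\asymp s$ at large $s$. It is thus neither the Poisson law, nor the symplectic random-matrix law, nor of the stretched form proposed in [3,10]. We have not shown that the limit point is unique or that $\kappa_-=\kappa_+$. The Lorentzian component and the long-range hopping are both used in the proof, so the corresponding statement for the nearest-neighbor transition, with its value $\kappa\approx4$, remains numerical.

---

[1] B. L. Altshuler, I. Kh. Zharekeshev, S. A. Kotochigova, and B. I. Shklovskii, Sov. Phys. JETP **67**, 625 (1988).

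[2] B. I. Shklovskii, B. Shapiro, B. R. Sears, P. Lambrianides, and H. B. Shore, Phys. Rev. B **47**, 11487 (1993).

[3] A. G. Aronov, V. E. Kravtsov, and I. V. Lerner, JETP Lett. **59**, 39 (1994).

[4] M. Moshe, H. Neuberger, and B. Shapiro, Phys. Rev. Lett. **73**, 1497 (1994); S. M. Nishigaki, Phys. Rev. E **59**, 2853 (1999); E. Bogomolny, O. Giraud, and C. Schmit, Phys. Rev. Lett. **103**, 054103 (2009).

[5] L. Schweitzer and I. Kh. Zharekeshev, arXiv:cond-mat/9506072.

[6] T. Ando, Phys. Rev. B **40**, 5325 (1989).

[7] T. Ohtsuki and Y. Ono, arXiv:cond-mat/9509146; H. Obuse and K. Yakubo, arXiv:cond-mat/0405429.

[8] L. S. Levitov, Phys. Rev. Lett. **64**, 547 (1990); A. D. Mirlin *et al.*, Phys. Rev. E **54**, 3221 (1996).

[9] H. Potempa and L. Schweitzer, Phys. Rev. B **65**, 201105(R) (2002).

[10] E. Cuevas, arXiv:cond-mat/0310774.

[11] A. Ossipov, I. Rushkin, and E. Cuevas, arXiv:1111.3520; I. L. Aleiner, B. L. Altshuler, and K. B. Efetov, arXiv:1106.2237.

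[12] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[13] N. Minami, Commun. Math. Phys. **177**, 709 (1996); J.-M. Combes, F. Germinet, and A. Klein, J. Stat. Phys. **135**, 201 (2009).

[14] P. von Soosten and S. Warzel, arXiv:1705.00923; J. Fan, F. Yang, and J. Yin, arXiv:2604.12248; H. Jiang and Y. Shi, arXiv:2612.05335.

[15] F. J. Dyson, J. Math. Phys. **3**, 1191 (1962).

[16] M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).

[17] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[18] M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker, and G. Stolz, Invent. Math. **163**, 343 (2006).

[19] H. Finner, Ann. Probab. **20**, 1893 (1992).

[20] M. Aizenman and G. M. Graf, J. Phys. A **31**, 6783 (1998).

[21] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).

[22] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966). A similar separation of low and high frequencies is used for white-noise potentials by R. Allez and K. Chouk, arXiv:1511.02718.
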